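\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.06in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Cp}{C^p_{\mathrm{loc}}(\R)}

\title{A Short Proof of the Fractional It\^o Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a one-page proof of the change of variable formula of Cont and Jin for paths with $p$-th variation along a sequence of partitions, where $p$ is not an integer. The proof uses no almost everywhere differentiation and no classification of the increments of the path. It yields a bound on the It\^o remainder, uniformly in time, and allows the function to have countably many singular points. In a separate section we show that the proof applies to every $C^{\lfloor p\rfloor}$ function for which the formula is true along all admissible paths.
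\end{abstract}

\tableofcontents

\bigskip

The It\^o formula holds along any continuous path which has a quadratic variation along a sequence of partitions. This result of F\"ollmer \cite{follmer} was carried over to variations of even order by Cont and Perkowski \cite{CP}, with compensated Riemann sums in place of left Riemann sums. For non-integer $p$, Cont and Jin \cite[Theorem 2.7]{CJ} found that the It\^o term is absent,
\[
f(S(t))=f(S(0))+\int_0^t f'(S)\,dS,
\]
provided that the $p$-th variation of $S$ charges no level set of $S$ and that the Caputo derivative of $f$ is jointly continuous away from a locally finite set. Their formula has since been used in \cite{cont2026,DKL}. Das and Esser \cite{DE} prove a related formula at orders above the critical one, where the variation of the path vanishes.

The proof in \cite{CJ}, the only one we know of, has three stages. A fractional Taylor expansion is derived from the composition rules for Riemann--Liouville operators. The local fractional derivative is then shown to vanish almost everywhere, a result of Chen, Yan and Zhang \cite{CYZ} which is reproved there from Lebesgue's theorem on monotone functions. Finally, the increments of the path are sorted into those near a singular point of $f$, the other upward ones, the other downward ones and the boundary ones. These are estimated separately, using cutoff functions and iterated singular integrals.

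We replace the first two stages by Abel's inversion formula and the equation $2^\alpha c=2c$, where $\alpha$ is the fractional part of $p$. We replace the third by a single inequality, valid for all increments, whose sum over a partition is controlled by the definition of $p$-th variation. The only fact needed from fractional calculus is Euler's Beta integral.

These tools are not new. Abel's inversion is classical \cite[\S2]{SKM}. The equation $2^\alpha c=2c$ comes from halving an increment, an argument found in Prodanov's work on fractional velocities \cite[Section 5]{prodanov}. It requires a limit in which both endpoints move, and here Abel's formula supplies one. Our inequality uses the Pasch--Hausdorff Lipschitz envelope \cite[Chapter 9]{RW}. The idea that the Caputo derivative matters only through the H\"older quotient of $f^{(\lfloor p\rfloor)}$ is due to Cont and Jin \cite[Remarks 2.6 and 2.19]{CJ}. Their later theorems take the uniform vanishing of this quotient as a hypothesis, and then need only two classes of increments.

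One hypothesis calls for comment. The proof of \cite[Theorem 2.7]{CJ} uses the H\"older norm $\|f\|_{C^p}$, although its finiteness is not among the listed assumptions. We assume it explicitly, in local form. This loses nothing: for every $f$ without this property, the conclusion fails along some admissible path (Theorem \ref{thm.converse}; see also Example \ref{ex.holder}). All numbering and comments refer to the 2021 arXiv text of \cite{CJ}.

\paragraph{Outline}
Section \ref{sec.prelim} fixes the notation. Section \ref{sec.ito} contains the change of variable formula (Theorem \ref{thm.main}) and its complete proof. Section \ref{sec.converse}, which is not needed for that proof, shows that the conditions it places on $f$ are necessary.

\section{Preliminaries}\label{sec.prelim}

Throughout, $p=m+\alpha$ with $m\ge1$ an integer and $0<\alpha<1$. We fix $f\in C^m(\R)$ and write $g=f^{(m)}$. Finite sets count as countable.

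\subsection{Paths with $p$-th variation and compensated Riemann sums}

Let $\pi=(\pi_n)$ be a sequence of finite partitions of $[0,T]$. We write $\osc(S,\pi_n)$ for the largest oscillation of a path $S$ over an interval $[t_j,t_{j+1}]$ of $\pi_n$.

\begin{definition}[$p$-th variation \cite{CP}]
A path $S\in C([0,T],\R)$ belongs to $V_p(\pi)$ if $\osc(S,\pi_n)\to0$ and
\[
\mu^n:=\sum_{[t_j,t_{j+1}]\in\pi_n}|S(t_{j+1})-S(t_j)|^p\,\delta_{t_j}
\]
converges weakly to a finite atomless measure $\mu$. Its $p$-th variation is $[S]^p(t)=\mu([0,t])$.
\end{definition}

The integral $\int_0^t f'(S)\,dS$ is the limit, when it exists, of the compensated Riemann sums
\[
L_n(t):=\sum_{[t_j,t_{j+1}]\in\pi_n}\ \sum_{k=1}^m\frac{f^{(k)}(S(t_j\wedge t))}{k!}\,\big(S(t_{j+1}\wedge t)-S(t_j\wedge t)\big)^k .
\]
Let $R(a,b):=f(b)-\sum_{k=0}^m f^{(k)}(a)(b-a)^k/k!$ be the Taylor remainder. By telescoping,
\begin{equation}\label{eq.error}
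E_n(t):=f(S(t))-f(S(0))-L_n(t)=\sum_{[t_j,t_{j+1}]\in\pi_n}R\big(S(t_j\wedge t),S(t_{j+1}\wedge t)\big).
\end{equation}
The change of variable formula is thus the assertion that $E_n(t)\to0$. Lagrange's form of Taylor's theorem gives
\begin{equation}\label{eq.lagrange}
m!\,R(a,b)=\big(g(\xi)-g(a)\big)(b-a)^m\qquad\text{for some $\xi$ between $a$ and $b$.}
\end{equation}

\begin{definition}[Local H\"older constant]
Set $q(a,b):=|g(b)-g(a)|/|b-a|^\alpha$ for $a\ne b$, $q(a,a):=0$, and
\[
\ell_f(x):=\limsup_{(a,b)\to(x,x)}q(a,b).
\]
We write $f\in\Cp$ if $q$ is bounded on bounded sets.
\end{definition}

The function $\ell_f$ is upper semicontinuous, hence Borel.

\subsection{Fractional integrals and the Caputo derivative}

For $\beta>0$ and $u\in C([a,b])$, the Riemann--Liouville integral
\[
I_a^\beta u(x):=\frac1{\Gamma(\beta)}\int_a^x(x-s)^{\beta-1}u(s)\,ds
\]
is continuous on $[a,b]$ and vanishes at $a$. Fubini's theorem and the Beta integral give
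\begin{equation}\label{eq.semigroup}
I_a^\beta I_a^\gamma u=I_a^{\beta+\gamma}u\qquad(\beta,\gamma>0).
\end{equation}

\begin{definition}[Caputo derivative, as in \cite{CJ}]\label{def.caputo}
For $x>a$ set, whenever the derivative exists,
\[
C^p_{a^+}f(x):=\Big(\frac{d}{dx}\Big)^{m+1}I_a^{1-\alpha}[R(a,\cdot)](x).
\]
Its limit as $x\downarrow a$, if any, is the local fractional derivative $f^{(p+)}(a)$, also written $C^p_{a^+}f(a)$. We denote by $\Gamma_f$ the set of points lying in an open interval $U$ such that $(a,b)\mapsto C^p_{a^+}f(b)$ is defined and continuous on $\{(a,b)\in U^2:a\le b\}$.
\end{definition}

\section{The fractional It\^o formula}\label{sec.ito}

\subsection{A change of variable formula without remainder}

The hypotheses on the path $S\in V_p(\pi)$ and on the function are as follows.

\begin{assumption}\label{ass.path}
$\mu(\{t:S(t)=x\})=0$ for every $x\in\R$.
\end{assumption}

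\begin{assumption}\label{ass.function}
The set $\R\setminus\Gamma_f$ is countable.
\end{assumption}

The first is \cite[Assumption 2.1]{CJ}. The second follows from \cite[Assumption 2.3]{CJ}, under which this set is locally finite. We do not need $f^{(p+)}$ to exist everywhere, as required by \cite[Assumption 2.2]{CJ}.

\begin{lemma}\label{lem.flat}
If $x\in\Gamma_f$, then $\ell_f(x)=0$.
\end{lemma}

\begin{proof}
Take $U\ni x$ as in Definition \ref{def.caputo} and $a<b$ in $U$. The functions $u=g-g(a)$ and $v=C^p_{a^+}f$ are continuous on $[a,b]$. Taylor's formula with integral remainder reads $R(a,\cdot)=I_a^mu$, so by \eqref{eq.semigroup}
\[
v=\big(I_a^mI_a^{1-\alpha}u\big)^{(m+1)}=\big(I_a^{1-\alpha}u\big)'\quad\text{on }(a,b),\qquad\text{that is,}\qquad I_a^{1-\alpha}u=I_a^1v .
\]
Applying $I_a^\alpha$ gives $I_a^1u=I_a^1I_a^\alpha v$, and differentiating gives $u=I_a^\alpha v$. By the mean value theorem for integrals,
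\[
\frac{g(b)-g(a)}{(b-a)^\alpha}=\frac{C^p_{a^+}f(\xi)}{\Gamma(1+\alpha)}\qquad\text{for some }\xi\in[a,b].
\]
By joint continuity, this quotient has a finite limit $c$ as $(a,b)\to(x,x)$ with $a<b$. Since $q$ is symmetric, $\ell_f(x)=|c|$. Now divide the identity
\[
g(x+h)-g(x-h)=\big[g(x+h)-g(x)\big]+\big[g(x)-g(x-h)\big]
\]
by $h^\alpha$ and let $h\downarrow0$. We get $2^\alpha c=2c$, so $c=0$.
\end{proof}

The second assertion of the next theorem contains \cite[Theorem 2.7]{CJ}.

\begin{theorem}\label{thm.main}
Let $S\in V_p(\pi)$ and $f\in\Cp$. Then
\begin{equation}\label{eq.bound}
\limsup_{n\to\infty}\ \sup_{t\in[0,T]}|E_n(t)|\le\frac1{m!}\int_0^T\ell_f(S(t))\,d[S]^p(t).
\end{equation}
In particular, under Assumptions \ref{ass.path} and \ref{ass.function}, the sums $L_n$ converge uniformly on $[0,T]$ and
\begin{equation}\label{eq.ito}
f(S(t))=f(S(0))+\int_0^tf'(S)\,dS,\qquad t\in[0,T].
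\end{equation}
\end{theorem}

\begin{proof}
Let $K$ be the compact interval $S([0,T])$, let $M=\sup_{K^2}q$, and let $\varepsilon_n=\osc(S,\pi_n)$. For $k\ge1$ and $x\in K$ put
\[
h_k(x):=\sup_{a,b\in K}\big\{q(a,b)-k|a-x|-k|b-x|\big\}.
\]
Then $0\le h_k\le M$, and $h_k$ is continuous, being a supremum of $2k$-Lipschitz functions. Only pairs with $|a-x|+|b-x|\le M/k$ matter in the supremum, so as $k\to\infty$ the functions $h_k$ decrease to a limit which is at most $\ell_f$.

For $x,\xi\in K$, the choice $(a,b)=(x,\xi)$ shows that $q(x,\xi)\le h_k(x)+k|\xi-x|$. Hence, by \eqref{eq.lagrange},
\begin{equation}\label{eq.key}
m!\,|R(x,y)|\le\big(h_k(x)+k|y-x|\big)\,|y-x|^p\qquad\text{for all }x,y\in K.
\end{equation}
Insert this in \eqref{eq.error}. At most one interval of $\pi_n$ has $t$ in its interior, and it accounts for the last term in
\[
m!\,\sup_{t\in[0,T]}|E_n(t)|\le\int_{[0,T]}\big(h_k(S)+k\varepsilon_n\big)\,d\mu^n+(M+k\varepsilon_n)\,\varepsilon_n^p .
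\]
As $n\to\infty$, the right-hand side tends to $\int h_k(S)\,d\mu$, by the definition of $V_p(\pi)$. Letting $k\to\infty$ gives \eqref{eq.bound}, by dominated convergence.

Under Assumption \ref{ass.function}, Lemma \ref{lem.flat} shows that $\ell_f(S(t))=0$ outside countably many level sets of $S$. These are $\mu$-null by Assumption \ref{ass.path}, so $E_n\to0$ uniformly.
\end{proof}

\subsection{Larger classes of functions}

\begin{remark}\label{rem.class}
The last step of the proof uses Assumption \ref{ass.function} only to ensure that $f$ belongs to
\[
\mathcal Z^p:=\{f\in\Cp:\ \{\ell_f>0\}\text{ is countable}\}.
\]
So \eqref{eq.ito} holds for every $f\in\mathcal Z^p$ under Assumption \ref{ass.path}. This class is closed in $\Cp$ for the usual H\"older seminorms on compact sets. Indeed, if $f_i\to f$, then $\ell_f\le\ell_{f_i}+\ell_{f-f_i}$ and $\ell_{f-f_i}\to0$ pointwise, so $\{\ell_f>0\}\subset\bigcup_i\{\ell_{f_i}>0\}$. We therefore also recover \cite[Theorem 2.14]{CJ}, which extends the formula to the closure $E^p$ of the original class.
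\end{remark}

\begin{remark}
The other values of $p$ present no difficulty. If $p=m$ is an integer, the proof of \eqref{eq.bound} applies with $\alpha=0$, and $\ell_f\equiv0$ because $g$ is continuous. Thus \eqref{eq.ito} holds, the It\^o term being included in $L_n$. If $p<1$, every $S\in V_p(\pi)$ is constant, since $\sum_j|S(t_{j+1})-S(t_j)|\le\varepsilon_n^{1-p}\mu^n([0,T])\to0$.
\end{remark}

\section{A characterization of functions with zero remainder}\label{sec.converse}

We now show that the class $\mathcal Z^p$ cannot be enlarged. In particular, the H\"older hypothesis in Theorem \ref{thm.main} cannot be weakened.

\begin{theorem}\label{thm.converse}
Let $f\in C^m(\R)$. Formula \eqref{eq.ito} holds for every sequence of partitions $\pi$ and every $S\in V_p(\pi)$ satisfying Assumption \ref{ass.path} if and only if $f\in\mathcal Z^p$.
\end{theorem}

The proof needs two lemmas. The first is the standard converse of Taylor's theorem. Put $G(a,b)=R(a,b)/|b-a|^p$ for $a\neq b$, and $G(a,a)=0$.

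\begin{lemma}\label{lem.taylor}
For every interval $J$ we have $\sup_{J^2}q\le2^{m+1}m^m\sup_{J^2}|G|$.
\end{lemma}

\begin{proof}
For $a<b$ in $J$, let $h=(b-a)/m$ and $D=\sum_{i=0}^m(-1)^{m-i}\binom mi f(a+ih)$. The same $m$-th difference, applied to the Taylor polynomial of $f$ of degree $m$ at $z$, equals $g(z)h^m$. Hence
\[
|D-g(z)h^m|\le2^m(b-a)^p\sup_{J^2}|G|\qquad\text{for }z=a\text{ and }z=b.
\]
The triangle inequality gives the claim.
\end{proof}

The second lemma builds a path with prescribed increments. We place oscillations in the gaps of a nowhere dense set, as in \cite[Example 2.9]{CJ}. The unwanted ones are hidden by the subdivision used to show that any continuous function has zero quadratic variation along suitable partitions; see \cite[pp.~47--48]{freedman} and \cite[Section 7]{DOS}.

\begin{lemma}\label{lem.path}
Let $Z\subset\R$ be compact and nowhere dense. For each $n$, let $(x_i^n,a_i^n,b_i^n)_i$ be a finite list of triples, repetitions allowed, with $x_i^n\in Z$ and with $a_i^n,b_i^n$ within $1/n$ of $x_i^n$. Suppose that
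\[
\nu_n:=\sum_i|b_i^n-a_i^n|^p\,\delta_{x_i^n}
\]
converges weakly to a finite atomless measure $\nu$, possibly zero. Then there are $\pi$ and $S\in V_p(\pi)$ satisfying Assumption \ref{ass.path} such that $E_n(T)=\sum_iR(a_i^n,b_i^n)+o(1)$.
\end{lemma}

\begin{proof}
After an affine change of time, we may take as time interval a compact interval $W$ with $Z$ in its interior. Choose, one at a time, pairwise disjoint closed intervals of positive length
\[
J_i^n\subset(W\setminus Z)\cap[x_i^n-1/n,\,x_i^n+1/n].
\]
This is possible because the finitely many intervals already chosen miss a neighbourhood of $x_i^n$, and $Z$ is nowhere dense. Set $S(t)=t$ outside the interiors of these intervals. On $J_i^n$, let $S$ be continuous and affine on each third, going from $a_i^n$ to $b_i^n$ on the middle third. Since $|S(t)-t|\le2/n$ on $J_i^n$, the path $S$ is a uniform limit of continuous functions, hence continuous.

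Consider any interval $[s,t]\subset W$ with $d=S(t)-S(s)\ne0$. The first hitting times after $s$ of the levels $S(s)+jd/N$, $0<j<N$, cut it into $N$ pieces, each with increment $d/N$. As $N\to\infty$, the sum $N|d/N|^p$ of the $p$-th powers tends to $0$. So does the sum of the $N$ terms $|R|$, by \eqref{eq.lagrange}, since $m\ge1$ and $g$ is uniformly continuous on $S(W)$. If $d=0$, both sums vanish with no cutting.

Let $\pi_n$ have the middle thirds of the $J_i^n$, for this $n$ only, among its intervals. Divide the rest of $W$ into finitely many intervals of length at most $1/n$. Cut these as above, so finely that their total contribution to each of the two sums is at most $1/n$. By \eqref{eq.error}, $E_n(T)$ has the stated form.

The mesh of $\pi_n$ is at most $1/n$, so $\osc(S,\pi_n)\to0$. The measure $\mu^n$ is obtained from $\nu_n$ by moving mass a distance at most $1/n$ and adding mass at most $1/n$, so $\mu^n\to\nu$ weakly. Finally, $\nu$ is atomless and carried by $Z$, where $S(t)=t$. This gives Assumption \ref{ass.path}.
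\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.converse}]
Sufficiency is Remark \ref{rem.class}. For necessity we apply Lemma \ref{lem.path} to lists made of blocks. A \emph{block at $x$} in the $n$-th list is one triple $(x,a,b)$, with $a\ne b$ within $1/n$ of $x$, repeated $\lceil n^{-1}|b-a|^{-p}\rceil$ times. It contributes $w\delta_x$ to $\nu_n$ and $wG(a,b)$ to the sum of the remainders, where
\[
1/n\le w\le1/n+(2/n)^p .
\]

Suppose first that $f\notin\Cp$. By Lemma \ref{lem.taylor}, $G$ is unbounded on a compact square. Being continuous off the diagonal, it is unbounded in every neighbourhood of some point $(x,x)$. Take $Z=\{x\}$, and let the $n$-th list be a single block with $|G(a,b)|\ge n^2$. Then $\nu_n\to0$ and $|E_n(T)|\to\infty$.

Suppose next that $\{\ell_f>0\}$ is uncountable. By Lemma \ref{lem.taylor}, there are $\eta>0$ and a sign $\sigma\in\{-1,1\}$ such that the closed set
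\[
\Big\{x:\ \limsup_{(a,b)\to(x,x)}\sigma G(a,b)\ge2\eta\Big\}
\]
is uncountable. Every uncountable closed subset of $\R$ contains a homeomorphic copy $Z$ of the Cantor set. Such a $Z$ is nowhere dense and carries an atomless probability measure $\nu$. The quantiles $y_j^n=\min\{y:\nu((-\infty,y])\ge j/n\}$, $1\le j\le n$, lie in $Z$, and $\frac1n\sum_j\delta_{y_j^n}\to\nu$ weakly. Let the $n$-th list consist of one block at each $y_j^n$, chosen with $\sigma G(a,b)\ge\eta$. Since $n(2/n)^p\to0$, we have $\nu_n\to\nu$, and $\liminf_n\sigma E_n(T)\ge\eta$.

In both cases \eqref{eq.ito} fails at $t=T$.
\end{proof}

\begin{example}\label{ex.holder}
The H\"older hypothesis does not follow from \cite[Assumptions 2.2 and 2.3]{CJ}. Take $m<r<p$ and $f(x)=\max(-x,0)^r$, so that $f\in C^m(\R)$. On each open half-line bounded by $0$ the function $f$ is smooth, and $C^p_{a^+}f(b)=I_a^{1-\alpha}g'(b)$ is jointly continuous for $a\le b$. Moreover $C^p_{0^+}f\equiv0$, since $f$ vanishes on $[0,\infty)$. Thus $f^{(p+)}$ exists everywhere and $\R\setminus\Gamma_f\subset\{0\}$.

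However, $q(-h,0)$ is a positive multiple of $h^{r-p}$ for $h>0$, so $f\notin\Cp$. By the proof of Theorem \ref{thm.converse}, the sums $L_n(T)$ diverge along some path satisfying Assumption \ref{ass.path}. Hence \cite[Theorem 2.7]{CJ} has to be read with the H\"older condition that its proof uses, and this is the statement proved in Section \ref{sec.ito}.
\end{example}

\end{document}
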